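\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}^\infty}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

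\title[The equivariant Connes--Thom isomorphism]{The equivariant Connes--Thom isomorphism in cyclic homology by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the equivariant Connes--Thom isomorphism of Chakraborty, Tang and Yao in periodic cyclic homology. It rests on diffotopy invariance and a linear change of variables in the cyclic complex. We also show that the isomorphism does not extend to all split-exact, diffotopy invariant, $\cK$-stable functors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be a $C^*$-algebra with a strongly continuous action $\alpha$ of $\R^n$ and an action $\beta$ of a finite group $G$. Suppose that an orthogonal representation $\rho$ of $G$ on $\R^n$ relates the two actions by
\begin{equation}\label{eq:action}
\beta_g\alpha_x=\alpha_{\rho_g(x)}\beta_g,\qquad g\in G,\ x\in\R^n.
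\end{equation}
We write $A^\infty$ for the Fr\'echet algebra of $\alpha$-smooth vectors and $\C_n$ for the complex Clifford algebra of $\R^n$. The latter is $\Z/2$-graded. The group $G$ acts on it through $\rho$, and $\R^n$ acts on it trivially.

Connes' analogue of the Thom isomorphism \cite{Con81} identifies $\K_\bullet(A)$ with $\K_{\bullet+n}(A\rtimes\R^n)$, and Kasparov \cite{Kas95} obtained an equivariant form of it. The counterpart of Connes' theorem in periodic cyclic theory is due to Elliott, Natsume and Nest \cite{ENN88}. Our subject is the equivariant counterpart, which is the main result of Chakraborty, Tang and Yao \cite[Theorem 1.1]{CTY19}.

\begin{theorem}[Theorem \ref{thm:thom}]\label{thm:main}
For $A$, $\alpha$, $\beta$ and $\rho$ as above,
\[
\HP_\bullet\Big(\big((A^\infty\otimes\C_n)\rtimes_\alpha\R^n\big)\rtimes G\Big)\cong\HP_\bullet(A^\infty\rtimes_\beta G).
\]
\end{theorem}

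The left side is the periodic cyclic homology of a graded algebra; see Section \ref{subsec:hp} and Remark \ref{rem:grading}. We prove the theorem for any Fr\'echet algebra with a tempered action in place of $A^\infty$.

The approach of \cite{CTY19} constructs Dirac and dual Dirac elements in Grensing's bivariant theory \cite{Gre12}. It uses Connes' pseudodifferential calculus, Takesaki--Takai duality, an equivariant index computation and Kasparov's Bott periodicity. Two related results concern compactly supported crossed products. Nistor \cite{Nis93} compares a real algebraic group with a maximal compact subgroup after localising at a conjugacy class. Gastaldi \cite{Gas26} combines Nistor's theorem with the Dirac--dual Dirac method to get a global comparison, after stabilising by a smooth Schatten ideal.

Our proof works directly with the cyclic complex. It needs no bivariant theory and no excision, and it does not assume Bott periodicity or the theorem of \cite{ENN88}. Both sides of Theorem \ref{thm:main} split into summands indexed by the conjugacy classes of $G$. In the summand of $g$, we substitute
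\[
(x_0,\dots,x_k)=(y_1-y_0,\ \dots,\ y_k-y_{k-1},\ gy_0-y_k)
\]
for the group variables of a $k$-chain. In the directions moved by $g$ this substitution is invertible, and it removes the crossed product. In a direction fixed by $g$ it has a one-dimensional kernel and cokernel. These give two short exact sequences, and comparing them gives a shift of degree and an orientation character. The Clifford algebra contributes the same shift and the same character, so the two cancel.

Several ingredients are classical. The decomposition over conjugacy classes is that of \cite{Bur85,Bry87,GJ93}, and Nistor's use of it for Lie groups \cite{Nis93} is the earlier work closest to our method. The substitution is the usual passage to homogeneous coordinates in a bar complex. The regrouping of tensor factors behind Propositions \ref{prop:sectors} and \ref{prop:moving} is in the spirit of Cuntz's proof of Morita invariance \cite{Cun98}. Rescaling the action to the trivial one is a device of Fack and Skandalis \cite{FS81}, also used in \cite{CTY19}.

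In \cite[Theorem 1.2]{CTY19} the isomorphism is asserted for every split-exact, diffotopy invariant, $\cK$-stable functor, where $\cK$ is the algebra of smooth compact operators. We do not prove that assertion, because it is false, already for $A=\C$ and trivial $G$.

\begin{theorem}[Appendix \ref{app:counter}]\label{thm:counter}
There is a split-exact, diffotopy invariant, $\cK$-stable functor $\HH$ on (graded) locally convex algebras such that $\HH(\C)\neq0$, while $\HH(\C_n\rtimes\R^n)=0$ for every $n\geq1$.
\end{theorem}

Section \ref{sec:prelim} fixes conventions and proves diffotopy invariance in the form we need. Section \ref{sec:sectors} contains the decomposition over conjugacy classes, and Section \ref{sec:thom} the proof of Theorem \ref{thm:main}. In Section \ref{sec:quant} we recover the application to strict deformation quantization given in \cite{CTY19}. Appendix \ref{app:counter} is independent of the other sections.

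\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth crossed products}
Outside the appendix, algebras are complex Fr\'echet algebras, possibly without unit, and are trivially graded unless we say otherwise. Maps between them are continuous, and $\otimes$ is the completed projective tensor product. For Euclidean spaces $V,V'$ and a Fr\'echet space $E$, the Schwartz spaces satisfy $\cS(V,E)=\cS(V)\otimes E$ and $\cS(V)\otimes\cS(V')=\cS(V\oplus V')$.

An action $\alpha$ of $V$ on an algebra $\cB$ is \emph{tempered} if its orbit maps are smooth and, for each continuous seminorm $p$ and multi-index $\mu$, there are a continuous seminorm $p'$ and an integer $m$ with
\[
p\big(\partial_x^\mu\alpha_x(b)\big)\leq(1+|x|)^m\,p'(b).
\]
The action on $A^\infty$ is tempered, with $m=0$. The crossed product $\cB\rtimes V$ is $\cS(V,\cB)$ with the product
\[
(f*h)(x)=\int_V f(y)\,\alpha_y\big(h(x-y)\big)\,dy.
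\]
If $V=U\oplus W$, the pointwise action of $W$ on $\cB\rtimes U$ is tempered, and $\cB\rtimes V=(\cB\rtimes U)\rtimes W$. We abbreviate $\beta_g(b)$ and $\rho_g(x)$ to $gb$ and $gx$. Under \eqref{eq:action}, $g$ acts on $\cB\rtimes V$ by $(gf)(x)=g\big(f(g^{-1}x)\big)$.

\subsection{Periodic cyclic homology}\label{subsec:hp}
A \emph{precyclic space} $M=(M_k)_{k\geq0}$ is a cyclic vector space without degeneracies. Its faces are determined by $d_0$ and the cyclic operator $t$ through $d_i=t^id_0t^{-i}$, so a morphism is a map that commutes with $d_0$ and $t$. Put $\lambda=(-1)^kt$ on $M_k$. The periodic bicomplex of $M$ has columns $(M,b)$ and $(M,-b')$, joined by $1-\lambda$ and $1+\lambda+\dots+\lambda^k$. The homology of its product total complex is $\HP_\bullet(M)$.

We use three formal properties of this bicomplex \cite[\S\S2.1, 2.2, 5.1]{Lod98}.
\begin{itemize}
\item A short exact sequence of precyclic spaces gives a six-term exact sequence in $\HP$.
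\item The cyclic homology $\HC_\bullet(M)$ is the homology of $(M/(1-\lambda),b)$. The periodicity operator on it kills the classes of $b$-cycles of $M$.
\item With limits taken over the periodicity operator, there is an exact sequence
\[
0\to{\varprojlim_m}^1\HC_{j+1+2m}(M)\to\HP_j(M)\to\varprojlim_m\HC_{j+2m}(M)\to0.
\]
\end{itemize}

We need three precyclic spaces attached to an algebra $\cD$. In each of them $d_0$ multiplies the first two tensor factors.
\begin{enumerate}
\item[(a)] For a graded algebra $\cD$, let $C_k(\cD)=\cD^{\otimes(k+1)}$, where $t$ moves the last factor to the front with the Koszul sign \cite{Kas86}. Degrees are counted with total parity:
\[
\HP_j(\cD)=\HP_j\big(C(\cD)^{\mathrm{even}}\big)\oplus\HP_{j-1}\big(C(\cD)^{\mathrm{odd}}\big).
\]
For the trivial grading this is the usual periodic cyclic homology.
\item[(b)] Let $R$ be a finite-dimensional unital graded algebra. Suppose that $\cD$ is also a graded $R$-bimodule, and that its product is a bimodule map $\cD\otimes_R\cD\to\cD$. Then $C^R_k(\cD)$ is the quotient of $\cD\otimes_R\dots\otimes_R\cD$ ($k+1$ factors) by the graded commutators with $R$, with $t$ induced from (a). We always divide by closed subspaces.
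\item[(c)] Let $g$ be an automorphism of finite order of a trivially graded $\cD$. Then $C_k(\cD,g)=\cD^{\otimes(k+1)}/(1-g)$, where $g$ acts diagonally, and
\[
t(a_0\otimes\dots\otimes a_k)=g^{-1}a_k\otimes a_0\otimes\dots\otimes a_{k-1}.
\]
We write $\HP_\bullet(\cD,g)$ for $\HP_\bullet(C(\cD,g))$.
\end{enumerate}

The next lemma is due to Connes \cite{Con85} and Goodwillie \cite{Goo85} for ordinary algebras. We include a short proof that covers all three cases. Maps are understood to be even, to be $R$-bimodule maps in case (b), and to commute with $g$ in case (c).

\begin{lemma}\label{lem:homotopy}
Let $C$ be any of the constructions \textup{(a)}, \textup{(b)}, \textup{(c)}.
\begin{enumerate}
\item For a derivation $\delta$ of $\cD$, the endomorphism $\sum_i1\otimes\dots\otimes\delta\otimes\dots\otimes1$ of $C(\cD)$ is zero on $\HP$.
\item For a diffotopy, that is, a homomorphism $(\phi_s)\colon\cD\to C^\infty([0,1],\cD')$, the maps $\phi_0$ and $\phi_1$ agree on $\HP$.
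\item A split surjection of algebras whose kernel has square zero is an isomorphism on $\HP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin to $\cD'$ a central even variable $\varepsilon$ with $\varepsilon^2=0$. Let $M$ be the direct summand of $C(\cD'\oplus\varepsilon\cD')$ in which exactly one tensor factor carries $\varepsilon$. The operator $\lambda$ permutes the $k+1$ positions of $\varepsilon$ cyclically. Hence the chains with $\varepsilon$ in position $0$, which form a subcomplex of $(M,b)$, map isomorphically onto $M/(1-\lambda)$. Every class in $\HC_\bullet(M)$ therefore comes from a $b$-cycle of $M$. So the periodicity operator vanishes, and $\HP_\bullet(M)=0$.

A homomorphism $\phi+\varepsilon\psi\colon\cD\to\cD'\oplus\varepsilon\cD'$ gives a morphism $C(\cD)\to M$, and erasing $\varepsilon$ is a morphism $M\to C(\cD')$. Their composite is $\sum_i\phi\otimes\dots\otimes\psi\otimes\dots\otimes\phi$. For (1), take $\id+\varepsilon\delta$. For (2), take $\phi_s+\varepsilon\dot\phi_s$ and integrate the morphisms $C(\cD)\to M$ over $s\in[0,1]$. This factors $C(\phi_1)-C(\phi_0)$ through $M$. For (3), write the larger algebra as $\cD\oplus\cI$ with $\cI^2=0$, and apply (2) to the diffotopy that fixes $\cD$ and multiplies $\cI$ by $s$.
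\end{proof}

\subsection{Notations}
For $g\in G$ we use the following.
\begin{itemize}
\item $Z_g$ is the centraliser of $g$, and $\bigoplus_{[g]}$ is a sum over representatives of the conjugacy classes.
\item $U_g\subset\R^n$ is the fixed space of $g$, $n_g$ is its dimension, and $W_g=U_g^\perp$. Both spaces are $Z_g$-invariant, and $1-g$ is invertible on $W_g$.
\item $o_g$ is the one-dimensional representation $z\mapsto\det(z|_{U_g})=\pm1$ of $Z_g$.
\item A subscript $Z_g$ denotes coinvariants. By averaging, coinvariants of a finite group are exact and commute with $\HP$.
\end{itemize}

\section{The decomposition over conjugacy classes}\label{sec:sectors}

Let $R=\C_n\rtimes G=\bigoplus_g\C_ng$, with the convention $v^2=|v|^2$ for $v\in\R^n$. In this section brackets are graded commutators. The group $Z_g$ acts by conjugation on
\[
\ell_g=\C_ng/[\C_n,\C_ng].
\]

\begin{lemma}\label{lem:clifford}
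The space $\ell_g$ is one-dimensional, has parity $n_g$, and is isomorphic to $o_g$.
\end{lemma}

\begin{proof}
Identify $\C_ng$ with $\C_n$. The commutator with $v\in\R^n$ becomes
\[
T_v(c)=vc-(-1)^{|c|}c\,(gv)=(v-gv)c+[gv,c].
\]
Vectors generate $\C_n$, so $\ell_g$ is the quotient of $\C_n$ by the images of the $T_v$. We have $T_v^2=[v^2,\cdot\,]=0$. Thus the $T_v$ anticommute, and any product of $n+1$ of them vanishes. Their images therefore cannot span $\C_n$, and $\ell_g\neq0$.

Consider monomials in an orthonormal basis adapted to $U_g\oplus W_g$. A monomial with a factor from $W_g$ has the form $(v-gv)c$ with $c$ a shorter monomial. It is congruent to $-[gv,c]$, which is a combination of shorter monomials. By induction, $\ell_g$ is spanned by monomials in the basis $u_1,\dots,u_{n_g}$ of $U_g$. If such a monomial $c$ omits $u_i$, then $2c=T_{u_i}(u_ic)$. So $\ell_g$ is spanned by $u_1\cdots u_{n_g}$, on which $Z_g$ acts by $o_g$.
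\end{proof}

\begin{proposition}\label{prop:sectors}
For an algebra $\cD$ with an action of $G$, there are natural isomorphisms
\begin{align}
\HP_j\big((\cD\otimes\C_n)\rtimes G\big)&\cong\bigoplus_{[g]}\big(\HP_{j-n_g}(\cD,g)\otimes o_g\big)_{Z_g},\label{eq:sector1}\\
\HP_j(\cD\rtimes G)&\cong\bigoplus_{[g]}\HP_j(\cD,g)_{Z_g}.\label{eq:sector2}
\end{align}
\end{proposition}

\begin{proof}
The second formula is the case $n=0$ of the first. Put $\cE=(\cD\otimes\C_n)\rtimes G$. It is an $R$-bimodule, equal to $\cD\otimes R$ as a right module.

We first replace $C(\cE)$ by $C^R(\cE)$; compare \cite[\S1.2]{Lod98} for unital algebras. Let $c_I$ run over the $2^n$ monomials in an orthonormal basis of $\R^n$, and set
\[
e=\frac1{2^n|G|}\sum_{h\in G}\sum_I hc_I\otimes(hc_I)^{-1}\in R\otimes R.
\]
Multiplication sends $e$ to $1$. Reindexing the inner sum shows that $re=er$ for $r\in\C_n$, and reindexing the outer sum shows it for $r\in G$. Give $\cE\otimes R$ the outer bimodule structure and the product
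\[
(a\otimes r)(a'\otimes r')=ara'\otimes r'.
\]
The homomorphism $a\otimes r\mapsto ar$ onto $\cE$ has a kernel of square zero, and $a\mapsto ae$ splits it as a map of algebras and of bimodules. By Lemma \ref{lem:homotopy}(3), $C^R(\cE\otimes R)$ and $C^R(\cE)$ have the same $\HP$. On the other hand, the homomorphism $a\mapsto a\otimes1$ induces an isomorphism $C(\cE)\to C^R(\cE\otimes R)$. Its inverse moves each factor from $R$ into the cyclically next factor from $\cE$.

Now we compute $C^R(\cE)$. Moving all elements of $R$ to the right identifies the $(k+1)$-fold tensor power of $\cE$ over $R$ with $\cD^{\otimes(k+1)}\otimes R$. Dividing by commutators with $\C_n$ replaces $R$ by $\bigoplus_g\ell_g$. Dividing by commutators with $G$ takes coinvariants for the diagonal action of $G$, which is conjugation on the last factor. Hence
\[
C^R_k(\cE)=\bigoplus_{[g]}\big(\cD^{\otimes(k+1)}\otimes\ell_g\big)_{Z_g}
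=\bigoplus_{[g]}\big(C_k(\cD,g)\otimes\ell_g\big)_{Z_g},
\]
since $g\in Z_g$ acts trivially on $\ell_g$. This identification respects $d_0$. It also respects $t$, because $a_k\,cg=cg\,(g^{-1}a_k)$ for $c\in\C_n$ and all $a_i\in\cD$ are even. Lemma \ref{lem:clifford} now gives \eqref{eq:sector1}.
\end{proof}

\section{The cyclic Connes--Thom isomorphism}\label{sec:thom}

Theorem \ref{thm:main} is the case $\cB=A^\infty$ of the following statement.

\begin{theorem}\label{thm:thom}
Let $\cB$ be a Fr\'echet algebra with a tempered action $\alpha$ of $\R^n$ and an action $\beta$ of $G$ satisfying \eqref{eq:action}. Then, naturally in $\cB$,
\[
\HP_\bullet\Big(\big((\cB\otimes\C_n)\rtimes_\alpha\R^n\big)\rtimes G\Big)\cong\HP_\bullet(\cB\rtimes_\beta G).
\]
\end{theorem}

By Proposition \ref{prop:sectors}, our task is to compute $\HP_\bullet(\cB\rtimes\R^n,g)$ as a $Z_g$-module.

\subsection{A change of variables}\label{subsec:change}
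Let $\alpha$ be a tempered action of a Euclidean space $V$ on $\cB$. Let $g$ act with finite order on $\cB$ and orthogonally on $V$, subject to \eqref{eq:action}. We write $\widetilde\cB$ for the space $\cS(V,\cB)$ with the same action of $g$ as on $\cB\rtimes V$, but with the product
\[
(f\cdot h)(y)=f(y)\int_Vh.
\]
Integration $\widetilde\cB\to\cB$ is an equivariant homomorphism whose kernel has square zero, and $b\mapsto e^{-\pi|y|^2}b$ splits it equivariantly. By Lemma \ref{lem:homotopy}(3), it induces an isomorphism
\begin{equation}\label{eq:tilde}
\HP_\bullet(\widetilde\cB,g)\cong\HP_\bullet(\cB,g).
\end{equation}

The $k$-chains of both $\widetilde\cB$ and $\cB\rtimes V$ are represented by functions $F\in\cS(V^{k+1},\cB^{\otimes(k+1)})$. We regard $F$ as the density $F(x)\,dx$ and describe operators by their effect on point masses. Precisely, a rule $(x;\mathbf b)\mapsto(\kappa x;\Phi_x\mathbf b)$ stands for the operator that applies $\Phi_x$ pointwise and then pushes forward along $\kappa$. Below, $\kappa$ is always linear, and $\Phi_x$ is built from $\alpha$, $g$, permutations and the product of $\cB$. As $\alpha$ is tempered, the result is a Schwartz density on the image of $\kappa$. By Fubini's theorem, the operators compose as the rules do.

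Write $\mathbf b=b_0\otimes\dots\otimes b_k$. For both algebras the cyclic operator is
\begin{equation}\label{eq:t}
t(x;\mathbf b)=(g^{-1}x_k,x_0,\dots,x_{k-1};\ g^{-1}b_k\otimes b_0\otimes\dots\otimes b_{k-1}).
\end{equation}
The faces $d_0$ for $\widetilde\cB$ and for $\cB\rtimes V$ are, respectively,
\begin{align}
d_0(y;\mathbf b)&=(y_0,y_2,\dots,y_k;\ b_0b_1\otimes b_2\otimes\dots\otimes b_k),\notag\\
d_0(x;\mathbf b)&=(x_0+x_1,x_2,\dots,x_k;\ b_0\alpha_{x_0}(b_1)\otimes b_2\otimes\dots\otimes b_k).\label{eq:d}
\end{align}
Define
\[
q(y;\mathbf b)=(y_1-y_0,\dots,y_k-y_{k-1},gy_0-y_k;\ \alpha_{-y_0}b_0\otimes\dots\otimes\alpha_{-y_k}b_k).
\]
The linear map in this rule has image
\[
P_k=\{x\in V^{k+1}:x_0+\dots+x_k\in(1-g)V\}.
\]
Let $L_k$ be the space of $\cB^{\otimes(k+1)}$-valued Schwartz densities on $P_k$, modulo the image of $1-g$, with the operators \eqref{eq:t} and \eqref{eq:d}.

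\begin{lemma}\label{lem:q}
$L$ is a precyclic space, and $q\colon C(\widetilde\cB,g)\to L$ is a surjective morphism.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, $q$ commutes with the diagonal action of $g$. It is surjective, being an invertible operator followed by integration along the fibres of a linear surjection. Put $y_{k+1}=gy_0$. Both $d_0q$ and $qd_0$ send $(y;\mathbf b)$ to
\[
(y_2-y_0,y_3-y_2,\dots,y_{k+1}-y_k;\ \alpha_{-y_0}(b_0b_1)\otimes\alpha_{-y_2}b_2\otimes\dots\otimes\alpha_{-y_k}b_k).
\]
Both $tq$ and $qt$ send it to
\[
(y_0-g^{-1}y_k,y_1-y_0,\dots,y_k-y_{k-1};\ g^{-1}\alpha_{-y_k}b_k\otimes\alpha_{-y_0}b_0\otimes\dots\otimes\alpha_{-y_{k-1}}b_{k-1}).
\]
The precyclic identities pass to $L$ by surjectivity.
\end{proof}

\begin{proposition}\label{prop:moving}
If $1-g$ is invertible on $V$, then $\HP_\bullet(\cB\rtimes V,g)\cong\HP_\bullet(\cB,g)$. This isomorphism is equivariant for any group that commutes with $g$ and acts on $\cB$ and orthogonally on $V$, subject to \eqref{eq:action}.
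\end{proposition}

\begin{proof}
Here $P_k=V^{k+1}$. So $L=C(\cB\rtimes V,g)$, and $q$ is bijective. Combine this with \eqref{eq:tilde}. Both $q$ and integration commute with the group.
\end{proof}

\subsection{One-parameter actions}
Now let $V=\R$, with $g$ acting trivially on $\R$. Then $P_k$ is the hyperplane $\sum x_i=0$. We give it the measure $dx_1\cdots dx_k$, which is invariant under permutations of $x_0,\dots,x_k$. The rules \eqref{eq:t} and \eqref{eq:d} preserve $\sum x_i$, so restriction of functions to $P_k$ is a morphism $\res\colon C(\cB\rtimes\R,g)\to L$.

Let $\delta$ be the generator of $\alpha$. Then $f\mapsto xf$ is a derivation of $\cB\rtimes\R$. The map $f\mapsto f'-\delta f$ is a derivation of $\widetilde\cB$, since derivatives have integral zero. Let $X$ and $Y$ be the endomorphisms of $C(\cB\rtimes\R,g)$ and $C(\widetilde\cB,g)$ that they induce.

\begin{lemma}\label{lem:sequences}
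There are exact sequences, natural in $\cB$,
\begin{gather}
0\to\HP_j(\cB\rtimes\R,g)\xrightarrow{\ \res\ }\HP_j(L)\xrightarrow{\ \partial_X\ }\HP_{j-1}(\cB\rtimes\R,g)\to0,\label{eq:X}\\
0\to\HP_j(\cB,g)\xrightarrow{\ q\ }\HP_j(L)\xrightarrow{\ \partial_Y\ }\HP_{j-1}(\cB,g)\to0.\label{eq:Y}
\end{gather}
\end{lemma}

\begin{proof}
The sequences
\[
0\to\cS(\R)\xrightarrow{\,x\,}\cS(\R)\xrightarrow{\ev_0}\C\to0,\qquad
0\to\cS(\R)\xrightarrow{d/dy}\cS(\R)\xrightarrow{\int}\C\to0
\]
are exact and split as sequences of Fr\'echet spaces. They therefore stay exact after tensoring with any Fr\'echet space.

The operator $X$ is multiplication by $\sum x_i$. Using this sum as a coordinate and taking $g$-coinvariants, we get the exact sequence
\[
0\to C(\cB\rtimes\R,g)\xrightarrow{\,X\,}C(\cB\rtimes\R,g)\xrightarrow{\res}L\to0.
\]
Next, conjugation by the pointwise operator $\alpha_{-y_0}\otimes\dots\otimes\alpha_{-y_k}$ turns $Y$ into $\sum\partial/\partial y_i$. In the coordinates $(y_0,\,y_1-y_0,\dots,y_k-y_{k-1})$ this is differentiation in the first variable, and the push-forward in $q$ is integration over that variable. We get the exact sequence
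\[
0\to C(\widetilde\cB,g)\xrightarrow{\,Y\,}C(\widetilde\cB,g)\xrightarrow{\,q\,}L\to0.
\]
By Lemma \ref{lem:homotopy}(1), $X$ and $Y$ vanish on $\HP$. With \eqref{eq:tilde}, the two six-term sequences reduce to \eqref{eq:X} and \eqref{eq:Y}.
\end{proof}

\begin{corollary}\label{cor:invariance}
Let $\phi\colon\cB\to\cB'$ be a homomorphism commuting with $g$ and with the actions of $\R$. If $\phi$ is an isomorphism on $\HP_\bullet(-,g)$, then so is $\phi\rtimes\R$.
\end{corollary}

\begin{proof}
By \eqref{eq:Y} and the five lemma, $\phi$ is an isomorphism on $\HP_\bullet(L)$. The left half of \eqref{eq:X} then shows that $\phi\rtimes\R$ is injective on $\HP_\bullet(-,g)$, and the right half shows that it is surjective.
\end{proof}

\begin{proposition}\label{prop:trivial}
If $\alpha$ is trivial, then $\partial_Y\circ\res\colon\HP_j(\cB\rtimes\R,g)\to\HP_{j-1}(\cB,g)$ is an isomorphism. The reflection of $\R$ acts on its source by $-1$.
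\end{proposition}

\begin{proof}
For $a\in\R\setminus\{0\}$, let $\sigma_a$ be the push-forward of densities along $x\mapsto ax$. Since $\alpha$ is trivial, it defines automorphisms of the algebras $\cB\rtimes\R$ and $\widetilde\cB$ and of the precyclic space $L$. On a space of dimension $m$ it is $F\mapsto|a|^{-m}F(\cdot/a)$. Hence, on chains,
\[
\sigma_aq=q\sigma_a,\qquad\sigma_aY=aY\sigma_a,\qquad\sigma_a\res=|a|\res\sigma_a,\qquad\sigma_aX=a^{-1}X\sigma_a.
\]
Every $\sigma_a$ preserves integrals, so it is the identity on \eqref{eq:tilde}. For $a>0$ it is diffotopic to the identity, so it is also the identity on $\HP_\bullet(\cB\rtimes\R,g)$. By naturality of connecting maps, we obtain on homology
\begin{align}
\sigma_aq&=q,&\partial_Y\sigma_a&=a\,\partial_Y,\label{eq:weightY}\\
\sigma_2\res&=2\res,&\partial_X\sigma_2&=\partial_X.\label{eq:weightX}
\end{align}
By \eqref{eq:Y} and \eqref{eq:weightY}, $(\sigma_2-1)(\sigma_2-2)=0$ on $\HP_j(L)$, and the $1$-eigenspace of $\sigma_2$ is $\ker\partial_Y$. So $\partial_Y$ maps the $2$-eigenspace isomorphically onto $\HP_{j-1}(\cB,g)$. By \eqref{eq:X} and \eqref{eq:weightX}, the $2$-eigenspace is exactly the image of the injection $\res$. This proves the first claim. The second follows from
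\[
\partial_Y\res\sigma_{-1}=\partial_Y\sigma_{-1}\res=-\partial_Y\res.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:thom}}

\begin{proof}
Fix $g\in G$ and an orthonormal basis of $U=U_g$. We claim that
\begin{equation}\label{eq:claim}
\HP_j(\cB\rtimes\R^n,g)\cong\HP_{j-n_g}(\cB,g)\otimes o_g\quad\text{as $Z_g$-modules}.
\end{equation}
Proposition \ref{prop:moving}, applied to the action of $W_g$ on $\cB\rtimes U$, identifies the left side with $\HP_j(\cB\rtimes_\alpha U,g)$. This settles the case $U=0$.

Otherwise, let $\cD=C^\infty([0,1],\cB)$. Give it the pointwise action of $Z_g$ and the tempered action $(\gamma_xf)(s)=\alpha_{sx}(f(s))$ of $U$. The evaluations $\ev_0,\ev_1\colon\cD\to\cB$ intertwine $\gamma$ with the trivial action and with $\alpha$, respectively. Each is inverse to the inclusion of the constants up to a $g$-equivariant diffotopy, so each is an isomorphism on $\HP_\bullet(-,g)$. Apply Corollary \ref{cor:invariance} once for each basis vector of $U$. It shows that $\ev_0\rtimes U$ and $\ev_1\rtimes U$ are isomorphisms on $\HP_\bullet(-,g)$ too. These two homomorphisms are $Z_g$-equivariant, although the basis need not be invariant. We may therefore assume that $U$ acts trivially on $\cB$.

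In that case $Z_g\times O(U)$ acts on $\cB\rtimes U=\cB\otimes\cS(U)$, commuting with $g$, and the action of $Z_g$ in \eqref{eq:claim} is the diagonal one. Applying Proposition \ref{prop:trivial} once for each basis vector gives
\[
\HP_j(\cB\rtimes U,g)\cong\HP_{j-n_g}(\cB,g).
\]
This is natural in $\cB$, hence equivariant for $Z_g\times1$. By the same proposition, a coordinate reflection of $U$ acts by $-1$. Its conjugates generate $O(U)$, so $O(U)$ acts by the determinant. This proves \eqref{eq:claim}.

Finally, $(\cB\otimes\C_n)\rtimes\R^n=(\cB\rtimes\R^n)\otimes\C_n$ as $G$-algebras. By \eqref{eq:sector1} and \eqref{eq:claim},
\[
\HP_j\Big(\big((\cB\otimes\C_n)\rtimes\R^n\big)\rtimes G\Big)\cong\bigoplus_{[g]}\big(\HP_{j-2n_g}(\cB,g)\otimes o_g\otimes o_g\big)_{Z_g}.
\]
Since $\HP$ has period $2$ and $o_g\otimes o_g$ is trivial, this is $\HP_j(\cB\rtimes G)$ by \eqref{eq:sector2}.
\end{proof}

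\begin{remark}\label{rem:grading}
The grading of $\C_n$ cannot be ignored in general: without it, $\C_1\rtimes\R$ is a sum of two copies of $\cS(\R)$ and has $\HP_0=0$. It can be ignored when $n$ is even and $\rho(G)\subset SO(n)$. To see this, run Section \ref{sec:sectors} with ordinary commutators, so that $T_v$ becomes $T'_v(c)=vc-c\,(gv)$. The volume element $\omega\in\C_n$ is even and $G$-invariant, and it anticommutes with vectors. Hence $T'_v(c)=T_v(c)$ for even $c$, and $T'_v(c\omega)=T_v(c)\omega$ for odd $c$. So the $Z_g$-module $\ell_g$ does not change. As every $n_g$ is even, \eqref{eq:sector1} does not change either.
\end{remark}

\section{Application to strict deformation quantization}\label{sec:quant}

Let $J$ be a real skew-symmetric matrix with $\rho_g^tJ\rho_g=J$ for all $g\in G$. Rieffel's deformation $A_J^\infty$ \cite{Rie93} is the Fr\'echet space $A^\infty$ with the product given by the oscillatory integral
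\[
a\times_Jb=\iint\alpha_{Jx}(a)\,\alpha_y(b)\,e^{2\pi i\,x\cdot y}\,dx\,dy.
\]
Both $\alpha$ and $\beta$ act on it by automorphisms. The following is \cite[Theorem 1.3]{CTY19}, and we deduce it along the lines of that paper.

\begin{corollary}
$\HP_\bullet(A_J^\infty\rtimes G)\cong\HP_\bullet(A^\infty\rtimes G)$.
\end{corollary}

\begin{proof}
By Neshveyev's theorem \cite[Theorem 1.1]{Nes14}, the map given on Fourier transforms by $\hat f(y)\mapsto\alpha_{Jy}(\hat f(y))$ is an isomorphism $A_J^\infty\rtimes\R^n\to A^\infty\rtimes\R^n$. It commutes with $G$, by \eqref{eq:action} and because $\rho_g$ is orthogonal and commutes with $J$. Tensor it with $\C_n$, take crossed products by $G$, and apply Theorem \ref{thm:thom} to both sides.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:counter}}\label{app:counter}

Here algebras are arbitrary complete locally convex algebras, and we disregard any grading. We realise $\cK$ as the algebra of rapidly decreasing matrices, with matrix units $e_{ij}$ and trace $\Tr$. As in \cite{Gre12}, a functor is split exact if it preserves extensions that are split by a continuous homomorphism. It is $\cK$-stable if it inverts the maps $\cD\to\cD\otimes\cK$, $a\mapsto a\otimes e_{11}$.

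Let $\Gamma_m(\cD)$ be the group of invertible elements in the monoid of matrix polynomials $1+zM_m(\cD)[z]$. Let $N(\cD)\subset\cD$ be the closed linear span of the matrix traces $\tr u'(0)$, for $u\in\Gamma_m(\cD)$ and $m\geq1$. It contains every commutator $ab-ba$, because
\[
\nu=\begin{pmatrix}-ba&b\\-aba&ab\end{pmatrix}
\]
has square zero, so that $1+z\nu\in\Gamma_2(\cD)$. The trace therefore defines a natural map on the algebraic $\K$-group,
\[
\K_0(\cD)\to\cD/N(\cD),\qquad[p]-[p_\infty]\mapsto\tr(p-p_\infty).
\]
Here $p$ is an idempotent matrix over the unitisation of $\cD$, and $p_\infty$ is its scalar part. Let $F(\cD)$ be the image of this map, and put
\[
\HH(\cD)=F(\cD\otimes\cK).
\]

\begin{lemma}
The functor $\HH$ is split exact, diffotopy invariant and $\cK$-stable.
\end{lemma}

\begin{proof}
Let $\cE=\cI\oplus\cD$ be a split extension with ideal $\cI$. Each $u\in\Gamma_m(\cE)$ factors as $u_1u_2$, where $u_2\in\Gamma_m(\cD)$ is its image and $u_1\in\Gamma_m(\cI)$. Since $u'(0)=u_1'(0)+u_2'(0)$, we get $N(\cE)=N(\cI)\oplus N(\cD)$. As $\K_0$ is split exact, $F(\cE)=F(\cI)\oplus F(\cD)$.

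A smooth path of idempotents satisfies $\dot p=[[\dot p,p],p]$. Its trace is thus constant modulo the closed span of commutators, and $F$ is diffotopy invariant.

Both properties pass to $\HH$. Stability follows because the map $\cK\to\cK\otimes\cK$, $a\mapsto a\otimes e_{11}$, is diffotopic to an isomorphism \cite[\S1.4]{Cun97}.
\end{proof}

\begin{lemma}
$\HH(\C)\neq0$.
\end{lemma}

\begin{proof}
Since $\Tr e_{11}=1$, it suffices to show that $\Tr$ vanishes on $N(\cK)$. Let $u\in\Gamma_m(\cK)$ have degree $r\geq1$. Reindexing the matrices, we may take $m=1$. For $|z|\geq1$, the $i$-th row of $u(z)-1$ has $\ell^2$-norm at most $c_i|z|^r$, where $(c_i)$ decreases rapidly. Hadamard's inequality for the Fredholm determinant gives
\[
\log|\det u(z)|\leq\sum_i\log(1+c_i|z|^r)\leq2r\,|z|^{1/2}\sum_ic_i^{1/(2r)}.
\]
So $\det u(z)$ is an entire function of order at most $1/2$. It has no zeros, since $u(z)$ is invertible, and it is therefore constant. Its derivative at $0$ is $\Tr u'(0)$.
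\end{proof}

\begin{lemma}
For $n\geq1$ we have $\HH(\cS(\R^n))=0$ and $\HH(\C_n\rtimes\R^n)=0$.
\end{lemma}

\begin{proof}
Let $\cD=\cS(\R^n,\cK)$, with the pointwise product. The algebra $\C_n$ is a matrix algebra or a sum of two. By the Fourier transform, $(\C_n\rtimes\R^n)\otimes\cK$ is thus isomorphic to $\cD$ or to $\cD\oplus\cD$, and it suffices to show that $F(\cD)=0$.

For $f,h\in\cS(\R^n)$ and $i\neq j$, the elements $fh\otimes e_{ij}$ and $fh\otimes(e_{ii}-e_{11})$ are commutators. The products $fh$ are dense in $\cS(\R^n)$. Hence every $a\in\cD$ is congruent to $(\Tr a)\otimes e_{11}$ modulo $N(\cD)$. For $a=\tr(p-p_\infty)$, the identity $\dot p=[[\dot p,p],p]$ shows that the function $\Tr a$ is constant on $\R^n$. It is a Schwartz function, so it vanishes.
\end{proof}

The three lemmas prove Theorem \ref{thm:counter}.

\begin{remark}
The failure is not a matter of grading conventions, since for $n=2$ the Clifford algebra is a matrix algebra and $\HH(\cS(\R^2))\not\cong\HH(\C)$. It does not conflict with Grensing's Bott periodicity theorem \cite{Gre12}, which assumes stability under a Schatten ideal. In the arXiv version of \cite{CTY19}, to which our numbering refers, the passage from Schatten ideals to $\cK$ rests on Lemma 4.2. That lemma states that the symbol $\Sigma(\xi)=\chi(|\xi|)\,c(\xi)/|\xi|$ has Schwartz derivatives, where $c$ is Clifford multiplication and $\chi(s)\to1$ as $s\to\infty$. This fails for $n\geq2$: for orthonormal vectors $v$ and $w$, the derivative of $\Sigma$ at $sv$ in the direction $w$ is $\chi(s)c(w)/s$.
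\end{remark}

\end{document}
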